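\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[The SLP for monomial almost complete intersections]{On the strong Lefschetz property for monomial almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Gasanova, Lundqvist, and Nicklasson on the strong Lefschetz property for equigenerated monomial almost complete intersections of codimension three. We extend the classification to every codimension, completely in codimension four and up to finitely many algebras in each higher codimension. We also prove a converse to their gluing method: if the mixed generator involves at least three variables and the exponents are of comparable size, then the strong Lefschetz property forces the algebra to be glued centre-to-centre from complete intersections, up to a bounded error.
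\end{abstract}
\maketitle

\section{Introduction}

A graded Artinian algebra $A$ has the strong Lefschetz property (SLP) if, for some linear form $\ell$, all the maps $\cdot\ell^{t-i}:A_i\to A_t$ have maximal rank. It has the weak Lefschetz property (WLP) if this holds for $t=i+1$. By Stanley's theorem \cite{stanley}, monomial complete intersections have the SLP in characteristic zero. It is a natural problem to decide what happens when one more monomial is added to the ideal, so that we get a monomial almost complete intersection (m.a.c.i.). The WLP of these algebras has been studied extensively in three variables, see \cite{BK,MMN,CN,BV}, but much less is known about the SLP.

Gasanova, Lundqvist, and Nicklasson \cite{GLN} showed that a monomial algebra has the SLP when it is glued from pieces with the SLP whose Hilbert series are symmetric around a common centre. For the \emph{equigenerated} m.a.c.i.'s, defined by $(x_1^d,\ldots,x_n^d,m)$ with $\deg m=d$, they proved the SLP when $m=x_1^{d-1}x_2$. They expected it also for $m=x_1^{d-2}x_2x_3$ with $d\ge4$, where their method does not apply. They conjectured that for $n=3$ the only other cases are $m=x_1^2x_2^2x_3$ and $m=x_1^3x_2^2x_3^2$ \cite[Conjecture 1]{GLN}. Later, Chase and Jonsson Kling \cite{CJK} classified the m.a.c.i.'s with the SLP when $m$ involves two variables, and proved the SLP for all m.a.c.i.'s with symmetric Hilbert series.

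Here we let $m$ involve any number $r$ of variables. In the equigenerated case we prove the conjecture, and we find that it is part of a pattern valid for all $n\ge3$. Apart from the two sporadic algebras, the SLP forces $m=x_1^{d-r+1}x_2\cdots x_r$, up to a permutation of the variables, and this monomial does give the SLP when $d\ge(r-1)^2$. We determine the exact range of $d$ for $r\le4$. For each $n\ge5$, finitely many algebras remain undecided. The conjecture in \cite{GLN} on the WLP is not treated here.

For general m.a.c.i.'s with $r\ge3$ we show that gluing essentially accounts for the SLP. Such an algebra decomposes into $r$ complete intersections, and it has the SLP if their centres differ by at most $1/2$. We prove conversely that, when the exponents are of comparable size, the SLP forces the centres to lie within a bounded distance of each other. We also show that almost all of these algebras fail the SLP.

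The paper is organized in the following way. Section \ref{sec:int} translates the SLP into an interpolation problem on lattice points and derives an obstruction. Section \ref{sec:converse} contains the converse to gluing, Theorem \ref{thm:converse}. Section \ref{sec:equi} contains the classification of the equigenerated algebras, Theorem \ref{thm:equi}.

We end with some notation. Let $\Bbbk$ be a field of characteristic zero, let $R=\Bbbk[x_1,\ldots,x_n]$, and let
\[
A=R/(x_1^{d_1},\ldots,x_n^{d_n},m),\qquad m=x_1^{a_1}\cdots x_r^{a_r},
\]
where $2\le r\le n$ and $0<a_h<d_h$ for $h\le r$. Put $u_h=d_h-a_h$ and number the variables so that $u_1\le\cdots\le u_r$. Let $s=\sum_{h=1}^n(d_h-1)$ and $\ell=x_1+\cdots+x_n$, and write $\mu_{i,t}$ for the map $\cdot\ell^{t-i}:A_i\to A_t$. Since $A$ is monomial, it has the SLP if and only if all $\mu_{i,t}$ have maximal rank \cite{MMN}. For $\alpha,\beta\in\mathbb N^n$ we let $|\alpha|=\sum\alpha_h$ and $(\alpha)_\beta=\prod_h\alpha_h(\alpha_h-1)\cdots(\alpha_h-\beta_h+1)$.

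\section{An interpolation argument}\label{sec:int}

We first record what gluing gives. Let $m_0=1$ and $m_p=x_1^{a_1}\cdots x_p^{a_p}$. For $1\le p\le r$, the module $B_p=m_{p-1}A/m_pA$ is a shifted copy of
\[
R/(x_1^{u_1},\ldots,x_{p-1}^{u_{p-1}},x_p^{a_p},x_{p+1}^{d_{p+1}},\ldots,x_n^{d_n}),
\]
living in the degrees from $\deg m_{p-1}$ to $s-u_p$. Its Hilbert series is symmetric with centre $(s-q_p)/2$, where
\[
q_p=u_p-\deg m_{p-1}.
\]
Note that $q_1=u_1$ and $q_{p+1}-q_p=u_{p+1}-d_p$. The gluing is \emph{centre-to-centre}, in the sense of \cite{GLN}, when all $q_p$ are equal. By \cite[Section 4]{CJK}, this is equivalent to $A$ having a symmetric Hilbert series. The next lemma is the argument of \cite[Theorem 1]{GLN}.

\begin{lemma}\label{lem:glue}
The map $\mu_{i,t}$ is injective if $i+t\le s-\max q_p$, and surjective if $i+t\ge s-\min q_p$. In particular, $A$ has the SLP if $\max q_p-\min q_p\le1$.
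\end{lemma}
\begin{proof}
The map is block triangular, with diagonal blocks $(B_p)_i\to(B_p)_t$. By Stanley's theorem, such a block is injective if $i+t\le s-q_p$, and surjective if $i+t\ge s-q_p$.
\end{proof}

We also need the following known fact, see \cite[Section 3]{CJK}.

\begin{lemma}\label{lem:extra}
If $A$ fails the SLP, then so does $A[z]/(z^e)$ for every $e\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\cdot\ell^k$ is neither injective nor surjective on $A_i$. If $\ell^kf=0$, then $(\ell+z)^{k+e-1}f=0$. Moreover, for any $g$ of degree $i$, the coefficient of $z^{e-1}$ in $(\ell+z)^{k+e-1}g$ lies in $\ell^kA_i$. So $\cdot(\ell+z)^{k+e-1}$ is neither injective nor surjective in degree $i$.
\end{proof}

Now define
\[
Z_j=\{\alpha\in\mathbb N^n:\ |\alpha|=j,\ \alpha_h<d_h\text{ for all }h,\ \alpha_h\ge u_h\text{ for some }h\le r\},
\]
and let $P_i$ be the space of polynomial functions of degree at most $i$ on the hyperplane $|\alpha|=j$. The following lemma is a form of the connection between lattice points, Laplace equations, and Lefschetz properties in \cite{Per,MMO,DIV}.

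\begin{lemma}\label{lem:int}
Let $0\le i\le t\le s$ and $j=s-t$.
\begin{enumerate}
\item We have $\dim A_t=|Z_j|$, and $\mu_{i,t}$ has the same rank as the restriction map $P_i\to\Bbbk^{Z_j}$.
\item The map $\mu_{i,t}$ fails to be surjective if and only if there is a nonzero form $G=\sum_{\alpha\in Z_j}c_\alpha x^\alpha$ vanishing to order greater than $i$ at $(1,\ldots,1)$.
\item A form $G$ of degree $j$ vanishes to order greater than $i$ at $(1,\ldots,1)$ if and only if $G(x_1-\tau,\ldots,x_n-\tau)$ has degree less than $j-i$ in $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monomial basis of $A_t$ consists of the $x^\gamma$ with $\gamma_h=d_h-1-\alpha_h$ and $\alpha\in Z_j$. For $|\beta|=i$, the coefficient of $x^\gamma$ in $\ell^{t-i}x^\beta$ is $(t-i)!\,(\gamma)_\beta/\gamma!$. As multiplication by $\ell^{t-i}$ is injective on $R_i$, the functions $\gamma\mapsto(\gamma)_\beta$ are linearly independent on the hyperplane $|\gamma|=t$. Since $\dim R_i=\dim P_i$, we get an isomorphism $R_i\to P_i$, $f\mapsto\varphi_f$, such that the coefficient of $x^\gamma$ in $\ell^{t-i}f$ is $\varphi_f(\alpha)/\gamma!$. This proves (1).

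The functions $(\alpha)_\beta$ with $|\beta|\le i$ span $P_i$, and $\sum c_\alpha(\alpha)_\beta=(\partial^\beta G)(1,\ldots,1)$. This proves (2).

For (3), let $T_k$ be the part of degree $k$ of $G(1+x_1,\ldots,1+x_n)$. By homogeneity, $G(x_1-\tau,\ldots,x_n-\tau)=\sum_k(-\tau)^{j-k}T_k$.
\end{proof}

\begin{lemma}\label{lem:ker}
Let $0\le\rho<u_1$ and $t=s-i-\rho$, where $0\le i<\deg m$ and
\[
i\le\sum_{h\le r}(u_h-\rho-1)+\sum_{h>r}(d_h-1).
\]
Then $t>i$, and $\mu_{i,t}$ is not injective.
\end{lemma}
\begin{proof}
The bound on $i$ reads $i\le s-\deg m-r\rho$, so $t\ge\deg m>i$. Choose $\beta$ with $|\beta|=i$, with $\beta_h<u_h-\rho$ for $h\le r$, and with $\beta_h<d_h$ for $h>r$. Here $j=i+\rho$. If $|\alpha|=j$ and $(\alpha)_\beta\neq0$, then $\alpha_h\le\beta_h+\rho<u_h$ for all $h\le r$. Hence $\varphi(\alpha)=(\alpha)_\beta$ vanishes on $Z_j$, but it does not vanish at $\beta+(\rho,0,\ldots,0)$.

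Write $\varphi=\varphi_f$. Then $\ell^{t-i}f$ is zero in $A$, but not in $R/(x_1^{d_1},\ldots,x_n^{d_n})$. The two algebras agree in degree $i<\deg m$, so $f\ne0$ in $A$.
\end{proof}

Our main obstruction is that $Z_j$ tends to have too many points on a line.

\begin{proposition}\label{prop:overlap}
Let $w$ be an integer with $2\le w\le\min(u_1,\,a_2,\,d_1-u_2)$. If
\begin{equation}\label{eq:room}
\sum_{h=3}^r(u_h-u_1+w-2)+\sum_{h>r}(d_h-1)\ge2,
\end{equation}
then $A$ fails the SLP.
\end{proposition}
\begin{proof}
Let $j=u_2+w-1$, $i=u_2-u_1+2w-2$, $\rho=j-i=u_1-w+1$, and $t=s-j$. Since $u_2-u_1+w\le a_1$, we have $i\le a_1+w-2<\deg m$. The terms with $h=1,2$ in the bound of Lemma \ref{lem:ker} add up to $i-2$, and the other terms add up to the left hand side of \eqref{eq:room}. So $\mu_{i,t}$ is not injective.

We have $j<d_1$ and $j<d_2$. Therefore $Z_j$ contains $(k,j-k,0,\ldots,0)$ for $0\le k\le w-1$ and for $u_1\le k\le j$. As $w\le u_1$, these are $i+2$ distinct collinear points. They impose dependent conditions on $P_i$, so $\mu_{i,t}$ is not surjective.
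\end{proof}

\section{A converse to centre-to-centre gluing}\label{sec:converse}

In this section we show that the sufficient condition in Lemma \ref{lem:glue} is close to being necessary.

\begin{theorem}\label{thm:converse}
Let $r\ge3$, and suppose that $A$ has the SLP.
\begin{enumerate}
\item If $u_1\ge3$, then $q_p\le q_1+1$ for all $p$.
\item If $u_1,a_1,a_2\ge4$, then $|q_2-q_1|\le1$, that is, $|d_2-a_2-d_1|\le1$.
\item Let $N=\max(d_1,\ldots,d_r)$ and $\varepsilon>0$. If $u_1,a_1,\ldots,a_r\ge\varepsilon N$, then $|q_p-q_1|$ is bounded, for all $p$, by a constant depending only on $r$ and $\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $q_p\ge q_1+2$. Let $i=\deg m_{p-1}$ and $t=s-u_p+1$, so that $t>i$ and $j=u_p-1$. The module $m_{p-1}A$ is filtered by $B_p,\ldots,B_r$, which all vanish in degree $t$. Hence $m_{p-1}$ is a nonzero element of the kernel of $\mu_{i,t}$.

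Put $e_1=a_1-1$, $e_h=a_h$ for $1<h<p$, and $e_h=0$ for $h>p$. Then increase $e_h$ by $2$ for one index $h\le r$ different from $1$ and $p$. Now $\sum_{h\ne p}e_h=i+1$, and
\[
G=x_1^{u_1}x_p^{q_p-q_1-2}\prod_{h\ne p}(x_h-x_p)^{e_h}
\]
has degree $j$ and vanishes to order $i+1$ at $(1,\ldots,1)$. It is divisible by $x_1^{u_1}$, and its degree in each $x_h$ is less than $d_h$, because $u_h\ge3$. By Lemma \ref{lem:int}, the map $\mu_{i,t}$ is not surjective either, a contradiction.

(2) By (1), it is enough to exclude $q_1-q_2=d_1-u_2\ge2$. In that case let $w=\min(d_1-u_2,4)$. All terms in \eqref{eq:room} are nonnegative, and the term with $h=3$ is at least $2$. Indeed, this is clear if $w=4$, and otherwise the term is at least $u_2-u_1+w-2=a_1-2$. This contradicts Proposition \ref{prop:overlap}.

(3) Since $|q_p-q_1|\le rN$, we may assume that $N$ is large in terms of $r$ and $\varepsilon$. Then (1) and (2) apply. We argue by induction on $p$. Let $p\ge3$, and assume that $|q_h-q_1|\le c$ for $h<p$, where $c$ depends only on $r$ and $\varepsilon$. By (1), it suffices to bound $\delta=q_1-1-q_p$ from above, so suppose that $\delta>0$. Put
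\[
w=\lfloor\varepsilon N/2\rfloor,\qquad\rho=u_1-1,\qquad j=u_p+w,\qquad i=j-\rho=\deg m_{p-1}+w-\delta.
\]
Then $i<\deg m$, as $w<a_p$. By (2) we have $u_2-u_1\ge a_1-1\ge w+1$, so $i\le(u_2-u_1)+(u_p-u_1)$. By Lemma \ref{lem:ker}, the map $\mu_{i,s-j}$ is not injective. It must then be surjective, which means that $Z_j$ imposes independent conditions on $P_i$.

Let $A'=\Bbbk[x_1,\ldots,x_p]/(x_1^{d_1},\ldots,x_p^{d_p},m_p)$, let $s'=\sum_{h\le p}(d_h-1)$, and let $t'=s'-j$. From $d_p\ge u_p+2w$ and $d_{p-1}=u_p-(q_p-q_{p-1})\ge u_p-c$ we get $t'-i\ge s'-2j\ge d_1-c-p>0$. The set $Z_j$ belonging to $A'$ is a subset of the one belonging to $A$, so it also imposes independent conditions in degree $i$. Lemma \ref{lem:int} gives $\dim A'_{t'}\le\dim A'_i$.

Let $H_h$ be the Hilbert function of the $h$th complete intersection in the decomposition of $A'$, without its shift. By the symmetry of $H_h$,
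\[
0\ge\dim A'_{t'}-\dim A'_i=\sum_{h=1}^p\bigl(H_h(j-u_h)-H_h(j-u_h-\rho+q_h)\bigr).
\]
These complete intersections have $p$ variables and exponents at most $N$, so consecutive values of $H_h$ differ by at most $N^{p-2}$. Each term with $h<p$ is therefore at least $-(c+1)N^{p-2}$.

The last term is $H_p(w)-H_p(w-\delta)$. All exponents of the $p$th complete intersection exceed $w$, so $H_p(k)-H_p(k-1)=\binom{k+p-2}{p-2}$ for $0\le k\le w$. Thus the last term is at least $\min(\delta,w/2)\,(w/2)^{p-2}/(p-2)!$. As $w/2\ge\varepsilon N/5$, we conclude that
\[
\min(\delta,\varepsilon N/5)\le(p-1)!\,(c+1)(5/\varepsilon)^{p-2}.
\]
For large $N$ this bounds $\delta$.
\end{proof}

By part (2), the exponent vectors of the algebras with the SLP lie on finitely many hyperplanes. This gives the following result.

\begin{corollary}
Fix $n\ge r\ge3$. Among the m.a.c.i.'s with $d_1,\ldots,d_n\le N$, the proportion having the SLP is $O(1/N)$.
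\end{corollary}

\begin{rmk}
Some assumption on the exponents is needed in (2) and (3). If $n=r$ and all $u_h=1$, then $A$ is a complete intersection modulo its socle. It has the SLP, although $q_1-q_2=a_1$ can be arbitrarily large.
\end{rmk}

\section{Equigenerated monomial almost complete intersections}\label{sec:equi}

From now on $d_1=\cdots=d_n=\deg m=d$. Our numbering of the variables then means that $a_1\ge\cdots\ge a_r$. We write $b=r-1$.

\begin{theorem}\label{thm:equi}
Let $n\ge3$ and $A=R/(x_1^d,\ldots,x_n^d,m)$ with $\deg m=d$.
\begin{enumerate}
\item If $a_2\ge2$, then $A$ has the SLP if and only if $n=3$ and $m$ is $x_1^2x_2^2x_3$ or $x_1^3x_2^2x_3^2$.
\item Suppose that $a_2=1$, that is, $m=x_1^{d-b}x_2\cdots x_r$.
\begin{enumerate}
\item If $d\ge b^2$, then $A$ has the SLP.
\item For $r=2,3,4$, the algebra $A$ has the SLP if and only if $d\ge2,4,8$, respectively.
\item If $r\ge9$ and $d(d-b)<b^2(b-1)$, then $A$ fails the SLP.
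\end{enumerate}
\end{enumerate}
\end{theorem}

Taking $n=3$ we obtain \cite[Conjecture 1]{GLN}.

\begin{corollary}
Up to a permutation of the variables, $\Bbbk[x,y,z]/(x^d,y^d,z^d,m)$, with $m$ a monomial of degree $d$ which is not a pure power, has the SLP precisely when $m$ is $x^{d-1}y$, or $x^{d-2}yz$ with $d\ge4$, or $x^2y^2z$, or $x^3y^2z^2$.
\end{corollary}

We prove the theorem in four steps. The following known results on the WLP will be used.
\begin{itemize}
\item[(W1)] If $n=r=d\ge3$, then $A$ fails the WLP \cite{BK,MMN}.
\item[(W2)] If $n=3$ and $m=x_1^3x_2^3x_3^3$, then $A$ fails the WLP \cite[Theorem 6]{GLN}.
\item[(W3)] If $n=r=3$ and $3\nmid d$, then $A$ has the WLP \cite[Theorem 4.10]{CN}; see also \cite[Section 5.2]{GLN}.
\end{itemize}

\subsection{The SLP for $x_1^{d-b}x_2\cdots x_r$}

For this monomial we have $q_p=b+1-p$, so Lemma \ref{lem:glue} proves the SLP only when $b=1$. To go further we use the polar operators of classical invariant theory. Fix $2\le b\le d-1$, and let
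\[
\mathfrak a_k=\bigl((x-\tau)^b,(y_1-\tau)^{d-1},\ldots,(y_k-\tau)^{d-1}\bigr)\subset\Bbbk[\tau,x,y_1,\ldots,y_k].
\]

\begin{lemma}\label{lem:polar}
Let $k\ge1$, and let $g\in\mathfrak a_k$ be nonzero, of degree at most $b-2$ in $\tau$ and at most $d-1$ in each $y_h$. Then $k\ge2$ and $\deg_xg\ge2d-kb$. If $b=3$, then even $\deg_xg\ge2d-3k+1$ for $k=2,3$.
\end{lemma}
\begin{proof}
The ideal $\mathfrak a_k$ is monomial in $x-\tau,y_1-\tau,\ldots,y_k-\tau$. So for each $h$ we can write
\begin{equation}\label{eq:split}
g=(y_h-\tau)^{d-1}g_1+g_2,
\end{equation}
where $g_1$ does not involve $y_h$, and $g_2$ lies in the ideal $\mathfrak b_h$ generated by the other $k$ generators of $\mathfrak a_k$.

Suppose that $k=1$, and let $D=d-1-(y_1-\tau)\partial_{y_1}$. This operator multiplies $(y_1-\tau)^e$ by $d-1-e$. By \eqref{eq:split}, the polynomial $Dg$ is divisible by $(x-\tau)^b$. Its degree in $\tau$ is at most $b-1$, so $Dg=0$. But then $(y_1-\tau)^{d-1}$ divides $g$, which contradicts $\deg_\tau g\le b-2$.

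Now let $k\ge2$, and put
\[
\Omega_h=\prod_{\nu=1}^b\bigl(d-\nu-(y_h-x)\partial_{y_h}\bigr).
\]
This operator is linear over the variables other than $y_h$. It raises the degree in $x$ by at most $b$, and it does not raise the degree in any other variable. Since
\[
\bigl(e-(y_h-x)\partial_{y_h}\bigr)(y_h-\tau)^e=e\,(x-\tau)(y_h-\tau)^{e-1},
\]
the polynomial $\Omega_h(y_h-\tau)^{d-1}$ is divisible by $(x-\tau)^b$. Hence $\Omega_hg\in\mathfrak b_h$ by \eqref{eq:split}. There are two cases.
\begin{itemize}
\item $\Omega_hg\ne0$ for some $h$. Expand $\Omega_hg$ in powers of $y_h$. Any nonzero coefficient satisfies the assumptions of the lemma with $k-1$ in place of $k$. By induction, $k\ge3$ and $\deg_xg+b\ge2d-(k-1)b$.
\item $\Omega_hg=0$ for all $h$. As $\Omega_h$ multiplies $(y_h-x)^e$ by $\prod_\nu(d-\nu-e)$, the polynomial $g$ is divisible by $\prod_h(y_h-x)^{d-b}$. So $\deg_xg\ge k(d-b)\ge2d-kb$.
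\end{itemize}

It remains to improve the bound for $b=3$. Let $k=2$, and suppose that $\deg_xg=2d-6$. We are in the second case, so $g=(y_1-x)^{d-3}(y_2-x)^{d-3}f$, where $f\in\Bbbk[\tau,y_1,y_2]$ has degree at most $2$ in each $y_h$. Let $Y_h=y_h-\tau$. After setting $x=\tau$, both $g$ and $\partial_xg$ lie in $(Y_1^{d-1},Y_2^{d-1})$. This gives
\[
f\in(Y_1^2,Y_2^2)\qquad\text{and}\qquad(Y_1+Y_2)f\in(Y_1^3,Y_2^3).
\]
Regard $f$ as a polynomial in $Y_1,Y_2$ over $\Bbbk[\tau]$. By the first condition it has no term $Y_1Y_2$, and then by the second it has no terms $Y_1^2$ and $Y_2^2$. So $Y_1Y_2$ divides $f$, which contradicts $\deg_\tau g\le1$. Thus $\deg_xg\ge2d-5$ for $k=2$. For $k=3$, the two cases above now give $\deg_xg\ge\min(2d-8,\,3d-9)=2d-8$.
\end{proof}

\begin{proposition}\label{prop:pos}
Let $m=x_1^{d-b}x_2\cdots x_r$. If $d\ge b^2$, or if $b=3$ and $d\ge8$, then $A$ has the SLP.
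\end{proposition}
\begin{proof}
By Lemma \ref{lem:glue}, we may assume that $b\ge2$, and $\mu_{i,t}$ is injective for $i+t\le s-b$. Suppose that $\mu_{i,t}$ is not surjective for some $i<t$ with $i+t\ge s-b+1$. Take $G$ as in Lemma \ref{lem:int}. It lies in $(x_1^b,x_2^{d-1},\ldots,x_r^{d-1})$ and has degree at most $d-1$ in each variable. The degree of $G(x_1-\tau,\ldots,x_n-\tau)$ in $\tau$ is less than $s-i-t\le b-1$.

Expand this polynomial in $x_{r+1},\ldots,x_n$, and let $g$ be a nonzero coefficient. Lemma \ref{lem:polar} applies to $g$, with $k=b$, $x=x_1$, and $y_h=x_{h+1}$. We get $d-1\ge2d-b^2$, and $d-1\ge2d-8$ if $b=3$. This contradicts the assumption on $d$.
\end{proof}

\subsection{Failure in low degrees}

Here we compare two representations of the symmetric group, a method also used in \cite{BFL,GLN}.

\begin{proposition}\label{prop:neg}
Let $m=x_1^{d-b}x_2\cdots x_r$. Then $A$ fails the SLP if $r=d=3$, if $r=4$ and $d\le7$, and if $r\ge9$ and $d(d-b)<b^2(b-1)$.
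\end{proposition}
\begin{proof}
By Lemma \ref{lem:extra} we may take $n=r$, and by (W1) we may assume that $d>r$. The group $S_b$ permutes $x_2,\ldots,x_r$ and fixes $\ell$. Let $H^+$ and $H^-$ be the Hilbert series of the trivial and the sign component of $A$. A basis monomial either has $x_1$-degree less than $d-b$, or has larger $x_1$-degree and misses one of $x_2,\ldots,x_r$. Counting orbits we get
\begin{align*}
H^+&=[d-b]\qb{d-1+b}{b}+z^{d-b}[b]\qb{d-2+b}{b-1},\\
H^-&=z^{\binom b2}[d-b]\qb{d}{b}+z^{\binom b2+d-b}[b]\qb{d-1}{b-1},
\end{align*}
where $[e]=1+z+\cdots+z^{e-1}$ and the brackets are Gaussian binomial coefficients in $z$. If the coefficients satisfy $H_i^+>H_t^+$ and $H_i^-<H_t^-$ for some $i<t$, then $\mu_{i,t}$ is neither injective nor surjective.

For $r=4$ this happens with $i=2d-4$ and $t=2d-2$:
\[
\begin{array}{c|cccc}
d&H_i^+&H_t^+&H_i^-&H_t^-\\\hline
5&16&15&6&7\\
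6&26&25&13&14\\
7&41&40&22&23
\end{array}
\]

Now let $r\ge9$, and suppose that $A$ has the SLP. Put $M=s-b+1$ and $E=b(d-1)$, so that $M=E+d-b$. Write $\qb{d-1+b}{b}=\sum_{e=0}^Ec_ez^e$. Since $b,d-1\ge8$, a theorem of Pak and Panova \cite{PP} gives $c_0=c_1<c_2<\cdots<c_{\lfloor E/2\rfloor}$.

The two summands of $H^+$ are symmetric with centres $(M-1)/2$ and $M/2$. Hence $H_i^+-H_{M-i}^+=c_i-c_{i-(d-b)}$. For $2\le i<M/2$ this is positive, because $\min(i,E-i)$ is at least $2$ and larger than $i-(d-b)$. It follows that $H_i^-\ge H_{M-i}^-$ for these $i$. The same holds for $i\le1$, as $\deg H^-<M-1$. Consequently
\[
\sum_i(2i-M)H_i^-\le0.
\]
The two summands of $H^-$ are symmetric with centres $(M-1)/2$ and $(M+b-1)/2$, and their coefficients add up to $(d-b)\binom db$ and $b\binom{d-1}{b-1}$. So the inequality says that $(b-1)b\binom{d-1}{b-1}\le(d-b)\binom db$, that is, $b^2(b-1)\le d(d-b)$.
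\end{proof}

\subsection{The two sporadic algebras}

These algebras were found by computer in \cite{GLN}. We include a proof that can be checked by hand.

\begin{proposition}\label{prop:spor}
For $n=3$, the algebra $A$ has the SLP if $m=x_1^2x_2^2x_3$ or $m=x_1^3x_2^2x_3^2$.
\end{proposition}
\begin{proof}
The Hilbert functions are
\[
1,3,6,10,15,17,16,12,7,2\quad\text{and}\quad1,3,6,10,15,21,28,32,33,31,26,19,12,5,1.
\]
Call $Z_j$ \emph{generic} if $P_i\to\Bbbk^{Z_j}$ has maximal rank for every $i$. By (W3), the map $\mu_{i,t}$ has maximal rank when $i$ and $t$ are on the same side of the peak. By Lemma \ref{lem:int}, it is then enough to show the following.
\begin{itemize}
\item For $d=5$, the sets $Z_3,Z_4,Z_5$ are generic, and $Z_6$ lies on no quartic.
\item For $d=7$, the sets $Z_4,\ldots,Z_9$ are generic.
\end{itemize}
Here we use that $\dim A_i=\dim P_i$ for $i<d$, and that for $d=7$ we have $\dim P_i>|Z_j|$ when $i\ge7$.

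Let $n_0\ge n_1\ge\cdots$ be the numbers of points of $Z_j$ on the lines $\alpha_3=\mathrm{const}$. If $n_h\ge i+1-h$ for $0\le h\le i$, then no curve of degree $i$ contains $Z_j$, since it would contain $i+1$ lines. If every nonzero $n_h$ is at most $i+1-h$, then $Z_j$ imposes independent conditions on $P_i$, since we can interpolate one line at a time. For $d=5$ and $j=3,4,5$ the sequences are $(2)$, $(4,2,1)$, $(4,4,2,2)$. For $d=7$ and $j=4,5,6,7$ they are $(1)$, $(3,1,1)$, $(5,3,2,1,1)$, $(5,5,3,3,2,1)$. So all these sets are generic.

For the remaining three sets we use the coordinates $(p,v)=(\alpha_3,\alpha_1-\alpha_2)$ if $d=5$, and $(p,v)=(\alpha_1,\alpha_2-\alpha_3)$ if $d=7$. The sets are symmetric under $v\mapsto-v$, and the values of $|v|$ in each row are as follows.
\[
\begin{array}{c|ccccccc}
p&0&1&2&3&4&5&6\\\hline
Z_6\ (d=5)&0,2&1,3&2,4&3&0,2&&\\
Z_8\ (d=7)&2,4&3,5&4,6&5&0,2,4&1,3&0,2\\
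Z_9\ (d=7)&1,3&2,4&3,5&4,6&1,3,5&0,2,4&1,3
\end{array}
\]
We treat even polynomials $F=\sum f_h(p)v^{2h}$ and odd polynomials $vF$ separately, disregarding $v=0$ in the odd case. We say that $F$ has \emph{type} $(e_0,e_1,\ldots)$ if $\deg f_h\le e_h$ for all $h$. Suppose that the polynomial vanishes on the set. A row containing two values $v_1,v_2$ gives
\begin{equation}\label{eq:row}
-f_1(p)=(v_1^2+v_2^2)f_2(p)+(v_1^4+v_1^2v_2^2+v_2^4)f_3(p),
\end{equation}
and a row with three values also gives $-f_2(p)=(v_1^2+v_2^2+v_3^2)f_3(p)$. In each case below we show that $f_2=f_3=0$. Then $f_1$, and after that $f_0$, has more roots than its degree allows, so $F=0$.

\emph{$Z_6$, even of type $(4,2,0)$ and odd of type $(3,1)$.} In the even case $-f_1$ takes the values $f_2\cdot(4,10,20,4)$ at $p=0,1,2,4$. No quadratic polynomial has the values $4,10,20,4$ there, so $f_2=0$. In the odd case $f_2=0$ from the start. Hence $Z_6$ lies on no quartic.

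\emph{$Z_8$, even of type $(6,4,1)$.} Here $f_2=c(p-4)$, and $-f_1$ takes the values $c(-80,-102,-104,0,10,8)$ at $p=0,1,2,4,5,6$. The values of a quartic at these points are orthogonal to $(1,-4,5,-5,4,-1)$, so $160c=0$.

\emph{$Z_8$, odd of type $(5,3,1)$.} At $p=0,1,2,4,5$ the ratio $-f_1:f_2$ is $20,34,52,20,10$. The values of a cubic at these points are orthogonal to $(3,-10,10,-5,2)$. This forces $f_2=c(2p-5)$. At $p=0,\ldots,6$ we then find
\begin{align*}
-f_1&=c(-100,-102,-52,14,60,50,-52),\\
f_0&=c(-320,-675,-576,-275,192,45,-320).
\end{align*}
The sixth difference of $f_0$ is $2880c$, so $c=0$.

\emph{$Z_9$, even of type $(6,4,2,0)$.} With $f_3=c$, the rows $p=4,5$ give $f_2=c(15p-95)+c'(p-4)(p-5)$. By \eqref{eq:row}, the values of $-f_1$ at $p=0,\ldots,6$ are
\[
c(-859,-1264,-1279,-472,-259,-64,41)+c'(200,240,204,104,0,0,20).
\]
Both fifth differences must vanish. The first one is $3840c$, and for $c=0$ the second one is $-240c'$. So $c=c'=0$.

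\emph{$Z_9$, odd of type $(6,4,2)$.} Here $f_2=(p-4)(c+c'p)$, and the values of $-f_1$ at $p=0,\ldots,6$ are those of $c+c'p$ multiplied by $-40,-60,-68,-52,0,20,20$. The fifth differences are $-80c-400c'$ and $160c+560c'$, so $c=c'=0$.

The two types for $Z_8$ span a space of dimension $26=|Z_8|$ between $P_5$ and $P_6$. The two types for $Z_9$ span a space of dimension $31=|Z_9|$ between $P_6$ and $P_7$. These spaces restrict isomorphically to $Z_8$ and $Z_9$, so both sets are generic.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Part (2) follows from Propositions \ref{prop:pos} and \ref{prop:neg}.

For part (1), let $a_2\ge2$. We have $d_1-u_2=a_2\le u_1$, so we can use Proposition \ref{prop:overlap} with $w=a_2$. It shows that $A$ fails the SLP whenever
\[
\sum_{h=3}^r(a_1+a_2-a_h-2)+(n-r)(d-1)\ge2.
\]
Each term in the sum is at least $a_1-2\ge0$, and $d\ge4$. So the inequality holds except when $n=r$ and one of the following occurs.
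\begin{itemize}
\item $n=3$, and $(a_1,a_2,a_3)$ is $(2,2,1)$, $(3,2,2)$, $(3,3,3)$, or $(2,2,2)$.
\item $n\ge4$, and $(a_1,\ldots,a_n)$ is $(2,\ldots,2)$ or $(2,\ldots,2,1)$.
\end{itemize}
The first two algebras have the SLP by Proposition \ref{prop:spor}, and the third fails it by (W2). In all remaining cases $a_1=a_2=a_3=2$ and $d\ge6$. We show that $\mu_{4,s-d}$ does not have maximal rank.

Consider the antisymmetrizations of $x_1^{d-1}x_2$ and $x_1^{d-2}x_2^2$ in the variables $x_1,x_2,x_3$. They are linearly independent, and their exponent vectors lie in $Z_d$. Each is the product of $\Delta=(x_1-x_2)(x_1-x_3)(x_2-x_3)$ and a symmetric form. So some nonzero linear combination equals $G=\Delta S$, with $S$ symmetric and $S(1,1,1)=0$. By symmetry and Euler's formula, the partial derivatives of $S$ also vanish at $(1,1,1)$. Thus $G$ vanishes to order at least $5$, and $\mu_{4,s-d}$ is not surjective by Lemma \ref{lem:int}.

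If $n=3$, then $\dim A_4=15=|Z_6|$, so the map is not injective either. If $n\ge4$, take $i=4$ and $\rho=d-4$ in Lemma \ref{lem:ker}. As $u_h-\rho-1=3-a_h\ge1$ for all $h$, the lemma shows that the map is not injective.
\end{proof}

The only equigenerated algebras not covered by Theorem \ref{thm:equi} have $m=x_1^{d-r+1}x_2\cdots x_r$ with $r\ge5$ and $d<(r-1)^2$. For these we have failure below a bound of order $r^{3/2}$, and the SLP above a bound of order $r^2$.

\begin{question}
Is there a constant $C$ such that $m=x_1^{d-r+1}x_2\cdots x_r$ gives the SLP whenever $d\ge Cr^{3/2}$?
\end{question}

\end{document}
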